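\documentclass{amsart}
\usepackage[a4paper,hmargin=2.9cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}^1}
\newcommand{\sph}{\mathbb{S}^3}
\newcommand{\rp}{\mathbb{RP}^3}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Sg}{\Sigma}
\newcommand{\sg}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cla}{\mathcal{C}_\lambda(\Gamma)}
\newcommand{\tphi}{\widetilde{\Phi}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
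\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp stability criterion in sub-Riemannian $3$-space forms]
{A sharp stability criterion for stationary surfaces with singular curves in sub-Riemannian $3$-space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a necessary and sufficient condition for the stability of a complete volume-preserving area-stationary $C^2$ surface with singular curves in a sub-Riemannian $3$-space form. It applies to immersed surfaces and to all values of the mean curvature and the Webster curvature. It contains the instability criterion of Hurtado and Rosales, and replaces their length hypothesis with the exact threshold. As a consequence, a complete stable $C^2$ surface in the projective space $\rp$ is a Pansu sphere or a torus $\mathcal{T}_\la$ of an explicit family, and $\mathcal{T}_\la$ is stable exactly when its mean curvature satisfies $|\la|\leq 1$. We also prove that, in the lens space $L(p,1)$ with $p\geq 3$ odd, no isoperimetric region of half the total volume has $C^2$ boundary.
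\end{abstract}

\maketitle

\section{Introduction}

The \emph{isoperimetric problem} asks for the sets of least perimeter among those of a given volume. In sub-Riemannian geometry the basic setting for this question is that of \emph{$3$-dimensional space forms}, the complete Sasakian $3$-manifolds of constant Webster curvature $\kappa$. In the Heisenberg group $\hh$, Ritor\'e and Rosales~\cite{rr} proved that the $C^2$ solutions are bounded by Pansu spheres, and a proof without regularity assumptions has recently been posted by Chen, Kao and Lien~\cite{ckl}. In other space forms there are also tori among the critical points. One is then led to ask which critical surfaces are \emph{stable}, that is, minimize the area up to second order under volume-preserving variations.

The answer depends on the \emph{singular set}, where the surface is tangent to the horizontal distribution. Surfaces without singular points were treated by Rosales~\cite{rosales}, and those with an isolated singular point by Hurtado and Rosales~\cite{hr2,hr3}. Every other complete volume-preserving area-stationary $C^2$ surface is of the form $\cla$, see \cite{rr,hr1,hr2}. Such a surface has mean curvature $\la$, and it is ruled by Carnot-Carath\'eodory geodesics (CC-geodesics) orthogonal to the singular curves. The singular curve $\Ga$ is itself a CC-geodesic, of some curvature $\mu$.

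The stability of $\cla$ is decided by variations that move the singular curves, since the regular set is always stable~\cite[Thm.~5.8]{hr3}. Hurtado, Ritor\'e and Rosales~\cite{hrr} used such variations for the minimal helicoids of $\hh$, and Galli~\cite{galli} for minimal surfaces in pseudo-Hermitian manifolds. The closest antecedent of this paper is the following theorem of Hurtado and Rosales~\cite[Thm.~5.1]{hr4}: if $\cla$ is embedded, $\la^2+\kappa\geq 1$, and $\Ga$ has length $\ell>\sqrt{2}\,\pi$, then $\cla$ is unstable. They left open the optimality of the length hypothesis. They also gave evidence, conditional on the regularity of isoperimetric regions, that some tori $\cla$ in $\rp$ are stable.

Here we decide the stability of every surface $\cla$ in every space form. One more invariant is needed. If $\cla$ is a torus with two singular curves, then the path that leaves $\Ga$ along a ruling and crosses the other singular curve returns to $\Ga$ displaced by an arc of length $\theta$. We call $\theta$ the \emph{twist}. In Theorem~\ref{th:main} we prove the following, where $c_0\approx 1.59$ is defined by an elementary equation:
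\begin{quotation}
\emph{If $\la^2+\kappa>0$, then an immersed surface $\cla$ is stable if and only if it is a torus with exactly two singular curves and}
\[
(\la^2+\mu^2+\kappa)\,\ell^2\,\Big(1+\Big|\cos\frac{\pi\theta}{\ell}\Big|\Big)\leq 2\pi^2,\qquad |\mu|\leq c_0\,\sqrt{\la^2+\kappa}.
\]
\emph{If $\la^2+\kappa\leq 0$, then $\cla$ is stable if and only if $\mu^2+4(\la^2+\kappa)\leq 0$.}
\end{quotation}
This clearly contains \cite[Thm.~5.1]{hr4}. It also shows that the constant $\sqrt{2}\,\pi$ in that statement cannot be lowered, see Example~\ref{ex:rp3}. For embedded surfaces we can compute $\mu$ and $\theta$, and in Theorem~\ref{th:embedded} we find an explicit critical length $\ell_0=\ell_0(\la,\kappa)$ such that:
\begin{quotation}
\emph{An embedded surface $\cla$ with $\la^2+\kappa>0$ is stable if and only if $\Ga$ is a circle whose length satisfies $\ell\leq\ell_0$ and $\kappa\,\ell^2\leq\pi^2$.}
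\end{quotation}

The proof has two ingredients. The stability inequality of \cite{hr4} is a necessary condition, obtained from special variations. To prove that a surface is stable we must instead control arbitrary variations, although the area integrand is not differentiable along the singular curves. In Theorem~\ref{th:2ndvar} we obtain by duality a sharp second order lower bound that holds for all $C^1$ variations. The second ingredient is an explicit positive solution of the Jacobi equation along the rulings. After dividing by it, the index form can be minimized exactly on each ruling, and what remains is a quadratic form with constant coefficients on the singular curves.

As applications, we remove the embeddedness hypothesis from the classification of complete stable surfaces in $\hh$ and $\sph$ given in \cite{hr4}, and we obtain the classification in $\rp$ (Corollary~\ref{cor:class}). The stable tori of $\rp$ are counterparts of the flat tori in the Riemannian theorem of Ritor\'e and Ros~\cite{ritros}. Finally, in Corollary~\ref{cor:lens} we show that $C^2$ regularity of isoperimetric regions fails in some homogeneous space forms. All our classification results concern $C^2$ surfaces; the isoperimetric problem in $\rp$ without this assumption is not solved here.

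The paper has six sections. Section~\ref{sec:prelim} collects known facts. In Section~\ref{sec:cla} we introduce global coordinates on $\cla$ and study the embedded case. Section~\ref{sec:2ndvar} deals with the second variation. The criterion and the classification results are proved in Section~\ref{sec:main}, and Section~\ref{sec:isop} contains the consequences for the isoperimetric problem.

\section{Preliminaries}
\label{sec:prelim}

We follow the conventions of \cite[Sect.~2]{hr4}, where more details can be found.

\subsection{Sub-Riemannian $3$-space forms}

Throughout the paper $M$ is a complete Sasakian sub-Riemannian $3$-manifold of constant Webster curvature $\kappa\in\rr$. We denote by $T$ the Reeb field and by $J$ the positive rotation of angle $\pi/2$ in the horizontal planes, with $JT:=0$. The horizontal metric extends to a Riemannian metric $\ip{\cdot,\cdot}$ for which $T$ is a unit field orthogonal to these planes. Its Levi-Civita connection is $D$. The flow $\phi_t$ of $T$ consists of isometries, the \emph{vertical translations}, and its orbits are Riemannian geodesics.

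The universal cover of $M$ is a model space $\mathbb{M}(\kappa)$, see \cite{tanno}. Its isometries preserve $T$ and $J$, and act simply transitively on the unit horizontal vectors. We have $\mathbb{M}(0)=\hh$, while $\mathbb{M}(1)$ is the unit sphere $\sph\subset\mathbb{C}^2$ with $\phi_t(z)=e^{it}z$. If horizontal lengths are multiplied by $c>0$, then curvatures of curves and mean curvatures are divided by $c$, the number $\kappa$ is divided by $c^2$, and stability is unaffected.

\subsection{CC-geodesics and Jacobi fields}

A \emph{CC-geodesic of curvature $\la$} is a horizontal curve with unit velocity $E$ such that $D_EE+2\la JE=0$. We will use this particular case of \cite[Lem.~2.1]{hr4}.

\begin{lemma}
\label{lem:jacobi}
Let $s\mapsto F(\eps,s)$ be a smooth family of CC-geodesics of curvature $\la$ leaving a horizontal curve $F(\cdot,0)$ orthogonally. Put $E:=\ptl_sF$, $X:=\ptl_\eps F$ and $v:=\ip{X,T}$. Then, with primes denoting derivatives in $s$,
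\[
X=-\la v\,E+(v'/2)\,JE+v\,T,\qquad v'''+4(\la^2+\kappa)\,v'=0.
\]
\end{lemma}

Where $v=0$ the vector $X$ is parallel to the unit vector $JE$. Hence, differentiating $v'=2\ip{X,JE}$,
\begin{equation}
\label{eq:v2}
v''=2\,\ip{D_XE,JE}\quad\text{at the zeros of } v.
\end{equation}

\subsection{Stationary and stable surfaces}

Let $\Sg$ be an oriented $C^2$ surface without boundary immersed in $M$, with Riemannian unit normal $N$ and area element $da$. Its \emph{area} is $\int_\Sg|N_h|\,da$, where the subscript denotes horizontal projection. The \emph{singular set} is $\Sg_0:=\{N_h=0\}$. On $\Sg-\Sg_0$ we put $\nu_h:=N_h/|N_h|$ and $Z:=J\nu_h$. The integral curves of $Z$ are the \emph{characteristic curves}, and the \emph{mean curvature} $H$ is given by $D_ZZ=2H\nu_h$.

A \emph{variation} is a family of immersions $\varphi_r:\Sg\to M$, jointly $C^1$ in $(r,p)$, which agrees with the given immersion for $r=0$ and outside a fixed compact set. Let $A(r)$ be the area of the image of that compact set, and $V(r)$ the signed volume swept out, counted positively in the direction of $N$. The variation is \emph{volume-preserving} if $V\equiv 0$. We say that $\Sg$ is \emph{stationary}, short for volume-preserving area-stationary, if $A'(0)=0$ for all volume-preserving $C^2$ variations. As in \cite[Sect.~4]{hr4}, a stationary surface is \emph{stable} if $A''(0)\geq 0$ for every volume-preserving variation for which this derivative exists.

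\begin{theorem}
\label{th:known}
Let $\Sg$ be a complete, connected, oriented and stationary $C^2$ surface immersed in $M$.
\begin{itemize}
\item[(i)] \textup{(\cite{chmy,rr}; see \cite[Thm.~2.2]{hr4})} $H$ is constant and the characteristic curves are CC-geodesics of curvature $H$. The set $\Sg_0$ consists of isolated points and $C^2$ curves, and near a point of such a curve it reduces to that curve. Exactly two characteristic arcs leave each point of a singular curve. They do so orthogonally and with opposite velocities, and their curvature is $H$ if $N=T$ at the point, or $-H$ if $N=-T$.
\item[(ii)] \textup{(\cite{hr2}; see \cite[Thm.~3.4]{hr4})} Every singular curve $\Ga$ is a complete CC-geodesic, and $\Sg=\cla$.
\item[(iii)] \textup{(\cite[Thm.~4.9]{hr2}, \cite[Sect.~6]{rr})} Suppose that $\Sg_0$ has an isolated point. If $H^2+\kappa>0$, then $\Sg$ is a Pansu sphere. If $M=\hh$ and $H=0$, then $\Sg$ is a Euclidean plane.
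\item[(iv)] \textup{(\cite[Thm.~6.7, Re.~6.8, Cor.~6.9]{rosales}, \cite[Re.~9.7]{galli})} If $M$ is homogeneous, $\Sg_0=\emptyset$ and $\Sg$ is stable, then $H^2+\kappa\leq 0$. For $M=\hh$ the surface is a vertical plane.
\end{itemize}
\end{theorem}

\section{Stationary surfaces with singular curves}
\label{sec:cla}

From now on $\Sg=\cla$ is a surface as in Theorem~\ref{th:known} with a singular curve $\Ga:\rr\to\Sg$ parameterized by arc-length. We orient $\Sg$ so that $N=T$ along $\Ga$, and we put $\la:=H$. Reversing $\Ga$ if necessary, we assume that its curvature $\mu$ is nonnegative. Singular curves are always counted and measured in the abstract surface $\Sg$, not in its image. We set
\[
\om:=\la^2+\mu^2+\kappa.
\]

\subsection{Global coordinates}

The geometry of $\Sg$ is encoded in the solution $v:\rr\to\rr$ of
\begin{equation}
\label{eq:ode}
v''+4(\la^2+\kappa)\,v=-4\mu,\qquad v(0)=0,\quad v'(0)=2.
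\end{equation}
We define $h:=1-\mu v$ and $j:=(v^2+v'^2/4)^{1/2}$. The first integral of \eqref{eq:ode} is
\begin{equation}
\label{eq:first}
v'^2/4=1-2\mu v-(\la^2+\kappa)\,v^2=h^2-\om v^2.
\end{equation}
In particular $v'=\pm2$ at the zeros of $v$, and $j>0$.

\begin{lemma}
\label{lem:v}
The function $v$ has these properties:
\begin{itemize}
\item[(i)] If $\om\leq 0$, then $v'>0$ on $\rr$.
\item[(ii)] If $\om>0$, then $h>0$. The function $y:=v'/(2h)$ equals $\pm 1$ at the zeros of $v$, and
\begin{equation}
\label{eq:y}
y'=-2\om\,v/h^2,\qquad y^2=1-\om\,v^2/h^2.
\end{equation}
\item[(iii)] If $\la^2+\kappa>0$, write $\sg:=\sqrt{\la^2+\kappa}$, $P:=\pi/\sg$, and $\mu=\sg\tan\beta$ with $\beta\in[0,\pi/2)$. Then
\begin{equation}
\label{eq:trig}
v(s)=\frac{\sin(2\sg s+\beta)-\sin\beta}{\sg\cos\beta},\qquad h(s)=\frac{1-\sin\beta\,\sin(2\sg s+\beta)}{\cos^2\beta}.
\end{equation}
The zeros of $v$ are $s_0=0$, $s_1=(\pi-2\beta)/(2\sg)$ and $s_{k+2}=s_k+P$, and $v$ is symmetric about the midpoint of each interval $[s_k,s_{k+1}]$.
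\item[(iv)] If $\la^2+\kappa=-\eta^2$ with $0\leq\eta<\mu$, then $v$ has exactly two zeros $s_0=0<s_1$, and $v\to-\infty$ as $s\to\pm\infty$. The function $y$ maps each of $(-\infty,0]$ and $[s_1,\infty)$ monotonically onto an interval of length $1-\eta/\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\om<0$, statement (i) follows from \eqref{eq:first}. For $\om=0$ we get $v'=2h$ by analyticity, so that $h=e^{-2\mu s}$. Statements (ii) and (iii) are direct computations from \eqref{eq:ode} and \eqref{eq:first}. In case (iv),
\[
v(s)=\frac{2\sinh(\eta s)}{\eta}\,\Big(\cosh(\eta s)-\mu\,\frac{\sinh(\eta s)}{\eta}\Big),
\]
which means $2s(1-\mu s)$ if $\eta=0$. On both half-lines $h>\mu|v|\geq\sqrt{\om}\,|v|$. So \eqref{eq:y} shows that $y$ is monotone and nowhere zero there, with $y^2\to 1-\om/\mu^2=\eta^2/\mu^2$ at infinity.
\end{proof}

Next we assemble the pieces of $\cla$ described in \cite[Sect.~3.2]{hr4} into one parameterization.

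\begin{proposition}
\label{prop:cover}
There is a $C^1$ covering map $\Phi:\rr^2\to\Sg$ with $\Phi(\eps,0)=\Ga(\eps)$ which, as a map into $M$, is $C^\infty$ on the closure of each component of $\{v(s)\neq 0\}$. The field $E:=\ptl_s\Phi$ is unit and horizontal, and
\begin{equation}
\label{eq:frame}
X:=\ptl_\eps\Phi=-\la|v|\,E+\frac{v'}{2}\,JE+v\,T,\qquad jN=-v\,JE+\frac{v'}{2}\,T.
\end{equation}
Thus $\Sg_0=\{v=0\}$, $Z=\sgn(v)E$ and $da=j\,d\eps\,ds$. The deck group is a discrete group $G$ of translations. We have $G\subset\rr\times P\zz$ if $\la^2+\kappa>0$, and $G\subset\rr\times\{0\}$ otherwise.
\end{proposition}

\begin{proof}
Let $s\mapsto\Phi(\eps,s)$ be the characteristic curve leaving $\Ga(\eps)$ with velocity $-J\dot{\Ga}(\eps)$. By Lemma~\ref{lem:jacobi} and \eqref{eq:v2}, the function $\ip{X,T}$ is the solution of \eqref{eq:ode}, and \eqref{eq:frame} holds. As $\Sg$ is complete and $|N_h|=|v|/j$, the curve remains in $\Sg-\Sg_0$ up to the first positive zero $s_1$ of $v$, if there is one. In that case $\Phi(\cdot,s_1)$ is a singular curve parameterized by arc-length, along which $N=-T$. By Theorem~\ref{th:known}~(i) each curve continues in $\Sg$ with the same velocity and with curvature $-\la$. The function $\ip{X,T}$ and its first two derivatives match at $s_1$, by Lemma~\ref{lem:jacobi} and \eqref{eq:v2}, and the third order equation does not change. Hence $\ip{X,T}=v$ also beyond $s_1$. Repeating this for $s>0$ and for $s<0$ we get a $C^1$ local diffeomorphism $\Phi:\rr^2\to\Sg$ satisfying \eqref{eq:frame}.

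The induced metric is $(ds-\la|v|\,d\eps)^2+j^2d\eps^2$. Since $|v|\leq j$, the function $s$ is Lipschitz for it. Moreover $j$ is bounded away from zero on bounded intervals. So the metric is complete and $\Phi$ is a covering.

A deck transformation permutes the singular lines and the lines $\{\eps=\text{const}\}$, and preserves arc-length on them. It therefore has the form $(\eps,s)\mapsto(\pm\eps+a,\pm s+b)$. It preserves orientation and has no fixed point unless it is the identity, so it is a translation. As it preserves $\ip{N,T}$, we have $v(b)=0$ and $v'(b)=2$. Lemma~\ref{lem:v} gives the last assertion.
\end{proof}

We identify $\Sg$ with $\rr^2/G$. If $\Sg$ is compact, then $\la^2+\kappa>0$ and $G$ is generated by two vectors
\begin{equation}
\label{eq:lattice}
(\ell,0)\quad\text{and}\quad(\theta,nP),\qquad \ell>0,\quad n\in\mathbb{N}.
\end{equation}
In this case $\Sg$ is a torus with $2n$ singular curves, all of length $\ell$. For $n=1$ the number $\theta$, defined modulo $\ell$, is the \emph{twist} of $\Sg$.

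\subsection{The embedded case}

When $\la^2+\kappa>0$ we define
\begin{equation}
\label{eq:d}
d:=\int_{|\la|}^\infty\frac{dz}{z^2+\kappa}.
\end{equation}
Thus $d=1/|\la|$ for $\kappa=0$, and $\cot d=|\la|$ for $\kappa=1$. Let $\tphi:\rr^2\to\mathbb{M}(\kappa)$ be a lift of $\Phi$, viewed as a map into $M$.

\begin{proposition}
\label{prop:embedded}
Suppose that $\la^2+\kappa>0$.
\begin{itemize}
\item[(i)] If $\mu=0$, then there is $\theta_0\in\{2d,-2d\}$ such that $\tphi(\eps+\theta_0,s+P)=\tphi(\eps,s)$ for all $(\eps,s)$.
\item[(ii)] If $\Sg$ is embedded, then $\mu=0$ and $(\theta_0,P)\in G$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\Sg$ is embedded, then two points with the same image under $\tphi$ differ by an element of $G$. So it suffices to prove (i), and to rule out $\mu>0$ in the embedded case.

\emph{Case 1: $\la\neq 0$.} The curve $\tphi(\cdot,0)$ and its velocity form an orbit of a one-parameter group of isometries. By uniqueness of CC-geodesics this group acts on the surface by translation of $\eps$. Hence $X$ extends to a Killing field of $\mathbb{M}(\kappa)$ that commutes with $T$. Along the surface we have
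\[
q:=|X_h|^2=\la^2v^2+v'^2/4=1-2\mu v-\kappa v^2>0.
\]
The field $W:=-JX/(2|X_h|^2)$, defined where $X_h\neq 0$, is invariant under vertical translations. Put
\[
x(s):=\la\int_0^s\frac{|v|}{q},\qquad t(s):=\la\int_0^s\frac{v\,|v|}{q},\qquad \gamma(s):=\phi_{-t(s)}\big(\tphi(x(s),s)\big).
\]
From \eqref{eq:frame} we obtain $E+x'X-t'T=v'\,W$, so that $\gamma'=v'\,W(\gamma)$. Thus $\gamma(s)$ is the point at time $v(s)$ of the integral curve of $W$ through $\gamma(0)$. It follows that
\begin{equation}
\label{eq:close}
v(s)=v(\bar s),\quad t(s)=t(\bar s)\quad\Longrightarrow\quad\tphi(\eps+x(s),s)=\tphi(\eps+x(\bar s),\bar s)\ \text{ for all }\eps.
\end{equation}
If $\mu=0$, then $v=\sin(2\sg s)/\sg$ and $t$ is $P$-periodic. This gives (i), because
\[
x(s+P)-x(s)=\la\int_{-1}^1\frac{dz}{\la^2+\kappa z^2}=2\sgn(\la)\,d.
\]

Suppose now that $\mu>0$, and let $\Delta_k:=\int_{s_k}^{s_{k+1}}v^2/q\,ds$ for $k=0,1$. On each half of these intervals we use the variable $z:=|v|/\sqrt{q}\in[0,1/|\la|]$. We have
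\[
\frac{dz}{d|v|}=\frac{h}{q^{3/2}},\qquad |v'|=2\sqrt{q}\,\sqrt{1-\la^2z^2},\qquad\frac{h}{\sqrt{q}}=\psi(z):=\sqrt{1+(\mu^2+\kappa)z^2},
\]
and the equality $1=h+\mu v$ reads $1/\sqrt{q}=\psi(z)+\sgn(v)\,\mu z$. Therefore
\[
\Delta_k=\int_0^{1/|\la|}\frac{z^2\,dz}{\psi(z)\,\big(\psi(z)+(-1)^k\mu z\big)\,\sqrt{1-\la^2z^2}},
\]
and so $\Delta_0<\Delta_1$. The difference $t(s_1/2+r)-t(s_1/2-r)$ equals $\la\Delta_0$ for $r=s_1/2$, and $\la(\Delta_0-\Delta_1)$ for $r=P/2$. Hence it vanishes for some $r$ with $0<2r<P$. By the symmetry of $v$ and \eqref{eq:close}, the map $\tphi$ identifies two points whose second coordinates differ by $2r\notin P\zz$. So $\Sg$ is not embedded.

\emph{Case 2: $\la=0$.} After scaling we have $\kappa=1$ and $P=2d=\pi$. The curves $\tphi(\eps,\cdot)$ are great circles of $\sph$. If $\mu=0$, then $\tphi(\cdot,0)$ is a great circle too, so that $\tphi(\eps+\pi,s)=-\tphi(\eps,s)=\tphi(\eps,s+\pi)$. This gives (i). If $\mu>0$, take points $s_+$ and $s_-$ where $v$ is maximal and minimal. By \eqref{eq:frame} the curves $\tphi(\cdot,s_\pm)$ are vertical circles with least periods $\ell_\pm=2\pi/|v(s_\pm)|$, and $\ell_-<\ell_+$ by \eqref{eq:trig}. If $\Sg$ were embedded, then $(\ell_-,0)\in G$. The lifts $\tphi(\cdot+\ell_-,\cdot)$ and $\tphi$ would agree at one point, hence everywhere, contradicting $\ell_-<\ell_+$.
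\end{proof}

\section{Second variation for deformations moving singular curves}
\label{sec:2ndvar}

Suppose that $\om>0$. For a continuous function $f$ with compact support on $\Sg$ we define
\begin{equation}
\label{eq:Q}
\Q(f):=\int_\Sg\frac{h^2}{|v|}\,f_s^2\,d\eps\,ds+\int_{\Sg_0}\big(f_\eps^2-4\om f^2\big)\,d\eps.
\end{equation}
Here $f_s$ is the weak derivative on $\Sg-\Sg_0$, and $f_\eps$ is the weak derivative of $f|_{\Sg_0}$. We put $\Q(f):=+\infty$ unless both are functions and the integrals are finite. We say that $f$ has \emph{mean zero} if $\int_\Sg hf\,d\eps\,ds=0$. We call $f$ a \emph{test function} if it is $C^\infty$ on the closure of each component of $\{v\neq0\}\subset\rr^2$ and $f_s=0$ along $\Sg_0$.

\begin{theorem}
\label{th:2ndvar}
For the surface $\Sg=\cla$ we have:
\begin{itemize}
\item[(i)] If $\om\leq 0$, then every volume-preserving variation satisfies $A(r)\geq A(0)$ for small $r$.
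\item[(ii)] If $\om>0$ and $U$ is the velocity of a volume-preserving variation, then $f:=j\ip{U,N}/h$ has mean zero, and
\[
\liminf_{r\to 0}\,\frac{2\,(A(r)-A(0))}{r^2}\geq\Q(f).
\]
\item[(iii)] If $\om>0$ and $\Q(f)<0$ for some mean zero test function $f$, then there is a volume-preserving variation for which $A(r)$ is smooth and $A''(0)<0$.
\end{itemize}
\end{theorem}

Statement (iii) is a version, in other variables, of the stability inequality in \cite[Thm.~4.6]{hr4}. The term $f_\eps^2$ goes back to \cite[Prop.~3.11]{hrr}. The use of vertical translations to produce a calibration comes from \cite{chmy,rr}. Dividing by the positive Jacobi function $h/j$ is Jacobi's classical substitution, which was used with other functions in \cite{hr3}.

\begin{proof}
\emph{Step 1: graphs over $\Sg$.} Let $B_\delta\subset\Sg$ be the union of the bands $|s-s_k|<\delta$, where $s_k$ ranges over the zeros of $v$. Fix $\delta_0>0$ such that $v'\neq0$ on $B_{2\delta_0}$. Choose a $C^1$ field $Y$ along $\Sg$, smooth off $\Sg_0$, with $\ip{Y,N}>0$ and $Y=\sgn(v')\,T$ on $B_{\delta_0}$. Over a relatively compact neighborhood of the support of the variation, $\Psi(p,t):=\exp_p(tY_p)$ is a local $C^1$ diffeomorphism for small $|t|$. Let $\Theta>0$ be its Jacobian in the coordinates $(\eps,s,t)$.

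For small $r$ we can write $\varphi_r=\Psi(\pi_r,t_r)$, where $\pi_r$ is a diffeomorphism of $\Sg$ that is $C^1$ close to the identity. Reparameterizing by $\pi_r$ changes neither $A$ nor $V$. So we may assume that $\varphi_r(p)=\Psi(p,u_r(p))$, with $u_r(p)$ jointly $C^1$ and $u_0=0$. Then
\begin{equation}
\label{eq:conv}
u_r\to 0\ \text{ in } C^1,\qquad w_r:=j\ip{Y,N}\,u_r/r\to w:=j\ip{U,N}\ \text{ uniformly}.
\end{equation}
Since $V(r)=\int_\Sg\int_0^{u_r}\Theta\,dt\,d\eps\,ds$, we have $V'(0)=\int_\Sg w\,d\eps\,ds$. This proves the first claim in (ii).

Extend $\nu_h$ to a smooth unit horizontal field $\nu$ along $\Psi$, defined over $\Sg-\Sg_0$ and invariant under vertical translations over $B_{\delta_0}$. In the frame $\{\nu,J\nu,T\}$ we get $\divv\nu=-\ip{D_{J\nu}J\nu,\nu}$. Hence $\divv\nu+2\la$ vanishes for $t=0$, and it vanishes identically over $B_{\delta_0}$. The one-sided limits of $\nu$ are tangent to the vertical walls over $\Sg_0$, because $\nu_h\to\pm X$ there. So the walls contribute no flux when we apply the divergence theorem over each component of $\Sg-\Sg_0$. Let $n_r:=\ptl_s\varphi_r\times\ptl_\eps\varphi_r$, so that $n_0=jN$, and put $\E_r:=|(n_r)_h|-\ip{n_r,\nu}\geq 0$. For any variation we obtain
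\begin{equation}
\label{eq:excess}
A(r)-A(0)+2\la V(r)=\int_\Sg\E_r\,d\eps\,ds+\int_\Sg\int_0^{u_r}(\divv\nu+2\la)\,\Theta\,dt\,d\eps\,ds.
\end{equation}

If $\om\leq0$, then $v'>0$ by Lemma~\ref{lem:v}. We can then take $Y=T$ and $\nu$ vertically invariant everywhere. The last integral vanishes and (i) follows. Assume from now on that $\om>0$, so that $w=hf$. By \eqref{eq:conv} the last integral in \eqref{eq:excess} equals
\begin{equation}
\label{eq:bulk}
\frac{r^2}{2}\int_\Sg c_1\,w^2\,d\eps\,ds+o(r^2),
\end{equation}
where $c_1$ is a smooth function that depends only on $Y$ and $\nu$, and vanishes on $B_{\delta_0}$.

\emph{Step 2: the singular curves.} Wherever $\varphi_r(p)=\phi_{\rho(p)}(p)$, the tangent vectors of the graph are the vertical translates of $E+\rho_sT$ and $X+\rho_\eps T$. By \eqref{eq:frame}, in the translated frame,
\begin{equation}
\label{eq:vertical}
(n_r)_h=-\tfrac12\,v'\rho_s\,E-\big(v+\rho_\eps+\la|v|\rho_s\big)\,JE,\qquad \nu=-\sgn(v)\,JE.
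\end{equation}
On $B_{\delta_0}$ this applies with $\rho=\sgn(v')\,u_r$. Take $\delta<\delta_0$ and consider one band of $B_\delta$, translating $s$ so that its singular curve is $s=0$. Put
\[
a_r:=\sgn(v')\,v+\ptl_\eps u_r+\la|v|\,\ptl_su_r.
\]
Then $\ip{n_r,\nu}=\sgn(s)\,a_r$ and $|(n_r)_h|\geq|a_r|$. So, for any smooth function $\zeta(\eps)$ with compact support on the singular curve,
\[
\E_r\geq\big(\sgn(s-r\zeta)-\sgn(s)\big)\,a_r.
\]
We integrate this over the band. Note that $\sgn(v')\,v=2s+O(s^2)$, and that integration by parts in $\eps$ gives
\[
\int\!\!\int_0^{r\zeta(\eps)}\ptl_\eps u_r\,ds\,d\eps=-r\int\zeta'(\eps)\,u_r(\eps,r\zeta(\eps))\,d\eps.
\]
The term $\la|v|\,\ptl_su_r$ contributes $o(r^2)$, and $u_r(\eps,r\zeta(\eps))/r\to f(\eps,0)$ uniformly, both by \eqref{eq:conv}. Therefore
\[
\int\!\!\int_{-\delta}^\delta\E_r\,ds\,d\eps\geq-2\int\!\!\int_0^{r\zeta(\eps)}a_r\,ds\,d\eps=2r^2\int(\zeta'f-\zeta^2)\,d\eps+o(r^2).
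\]
The supremum over $\zeta$ of $4\int(\zeta'f-\zeta^2)\,d\eps$ is $\int f_\eps^2\,d\eps$ if $f(\cdot,0)\in H^1$, and $+\infty$ otherwise. Only finitely many bands meet the support of the variation. Adding over them,
\begin{equation}
\label{eq:sing}
\liminf_{r\to0}\frac{2}{r^2}\int_{B_\delta}\E_r\,d\eps\,ds\geq\int_{\Sg_0}f_\eps^2\,d\eps.
\end{equation}

\emph{Step 3: the regular set.} Let $b_r:=\ip{n_r,J\nu}$. On $\Sg-B_\delta$ we have
\[
\E_r=\frac{b_r^2}{|(n_r)_h|+\ip{n_r,\nu}},
\]
and the denominator tends uniformly to $2|v|$. The vector
\[
n_r=\Psi_s\times\Psi_\eps+(\ptl_su_r)\,\Psi_t\times\Psi_\eps+(\ptl_\eps u_r)\,\Psi_s\times\Psi_t
\]
is affine in the derivatives of $u_r$, with coefficients smooth in $(\eps,s,u_r)$. For $t=0$ the products of these three coefficients with $J\nu=\sgn(v)E$ are $0$, $-\sgn(v)\,j\ip{Y,N}$ and $0$, respectively. Since $u_r^2+|u_r||\nabla u_r|=o(r)$, Taylor's formula gives
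\[
-\sgn(v)\,b_r/r=\ptl_sw_r+c\,w_r+o(1)\quad\text{uniformly on }\Sg-B_\delta.
\]
Here $c$ is a smooth function on $\Sg-\Sg_0$ that depends only on $Y$ and $\nu$. By \eqref{eq:vertical} we have $c=-v''/v'$ on $B_{\delta_0}$. The weak lower semicontinuity of the $L^2$ norm yields
\begin{equation}
\label{eq:reg}
\liminf_{r\to0}\frac{2}{r^2}\int_{\Sg-B_\delta}\E_r\,d\eps\,ds\geq\int_{\Sg-B_\delta}\frac{(w_s+cw)^2}{|v|}\,d\eps\,ds,
\end{equation}
where the right side is $+\infty$ if $w_s\notin L^2(\Sg-\overline{B}_\delta)$. We insert \eqref{eq:bulk}, \eqref{eq:sing} and \eqref{eq:reg} into \eqref{eq:excess} and let $\delta\to0$. This gives
\begin{equation}
\label{eq:lower}
\liminf_{r\to0}\frac{2\,(A(r)-A(0)+2\la V(r))}{r^2}\geq\int_\Sg\Big(\frac{(w_s+cw)^2}{|v|}+c_1w^2\Big)\,d\eps\,ds+\int_{\Sg_0}f_\eps^2\,d\eps.
\end{equation}

\emph{Step 4: identification of the quadratic form.} Put $m:=h\,(h'+ch)/|v|$. From $w=hf$ we get
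\[
\frac{(w_s+cw)^2}{|v|}+c_1w^2=\frac{h^2}{|v|}\,f_s^2+(mf^2)_s+Rf^2,\qquad R:=\frac{m^2|v|}{h^2}-m_s+c_1h^2.
\]
Wherever $Y=\sgn(v')\,T$ and $\nu$ is vertically invariant, we have $c=-v''/v'$ and $c_1=0$. There \eqref{eq:y} gives
\[
m=-\frac{h^2y'}{|v|\,y}=\frac{2\om\sgn(v)}{y},\qquad m_s=\frac{4\om^2|v|}{h^2y^2},\qquad R=0.
\]

We claim that $R$ vanishes identically. For a smooth variation supported in $\Sg-\Sg_0$, the convergence $w_r\to w$ is smooth, so that \eqref{eq:lower} is an equality:
\[
(A+2\la V)''(0)=\int_\Sg\Big(\frac{h^2}{|v|}\,f_s^2+Rf^2\Big)\,d\eps\,ds.
\]
Every $f\in C_0^\infty(\Sg-\Sg_0)$ arises in this way, so $R$ does not depend on the choice of $Y$ and $\nu$. Near any regular point with $v'\neq0$ we may choose them as on $B_{\delta_0}$. Hence $R=0$ on a dense set, and the claim follows by continuity.

The function $m$ is bounded near each singular curve $s=s_k$, with limits $\pm2\om$ as $s\to s_k^\pm$. Thus the right side of \eqref{eq:lower} is finite exactly when $\Q(f)$ is, and in that case
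\[
\int_\Sg(mf^2)_s\,d\eps\,ds=-4\om\int_{\Sg_0}f^2\,d\eps.
\]
So the right side of \eqref{eq:lower} equals $\Q(f)$. This proves (ii).

\emph{Step 5: proof of} (iii). On each band the function $\rho:=f/y$ satisfies $\rho_s=O(s-s_k)$. Take a smooth function $\chi$ equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$, and replace $\rho$ with
\[
\rho(\eps,s_k)+\chi\big((s-s_k)/\delta\big)\,\big(\rho(\eps,s)-\rho(\eps,s_k)\big).
\]
This changes $\Q(f)$ and $\int_\Sg hf$ by $O(\delta^2)$. We restore the mean by adding a small multiple of a fixed smooth function with compact support outside $\overline{B}_{\delta_0}$. Hence we may assume that $u:=hf/(j\ip{Y,N})$, which equals $\pm\rho$ on the bands, is independent of $s$ on each band of $B_\delta$.

We now correct the volume as in \cite[Lem.~2.4]{bdc}. Let $\bar u\geq0$ be a nonzero smooth function with compact support outside $\overline{B}_{\delta_0}$. By the implicit function theorem there is a smooth function $t(r)$, with $t(0)=t'(0)=0$, such that the graphs of $u_r:=ru+t(r)\bar u$ form a volume-preserving variation. Outside $B_\delta$ their area is smooth in $r$, and \eqref{eq:reg} is an equality. By \eqref{eq:vertical} the area of a band of $B_\delta$ is $\iint|\sgn(v')v+ru_\eps|\,ds\,d\eps$. As $|v'(s_k)|=2$, this is smooth for small $r$, with second derivative $\int u_\eps^2\,d\eps$ at $r=0$. So \eqref{eq:sing} is an equality too, and $A''(0)=\Q(f)<0$.
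\end{proof}

\section{Stability criterion and classification results}
\label{sec:main}

The function $2\cos^2\beta+\beta\sin\beta\cos\beta-\beta^2$ has derivative $-\frac32\sin2\beta+\beta\cos2\beta-2\beta<0$ on $(0,\pi/2)$, and it changes sign in this interval. Let $\beta_0\approx1.01$ be its unique zero there, and put $c_0:=\tan\beta_0\approx1.59$. We can now prove our main result.

\begin{theorem}
\label{th:main}
Let $\Sg=\cla$ be a complete, connected, oriented and stationary $C^2$ surface immersed in a space form of Webster curvature $\kappa$. Suppose that it has mean curvature $\la$ and a singular curve $\Ga$ of curvature $\mu$.
\begin{itemize}
\item[(i)] If $\la^2+\kappa>0$, then $\Sg$ is stable if and only if it is a torus with exactly two singular curves and, denoting by $\ell$ their length and by $\theta$ the twist,
\begin{gather}
\label{eq:cond1}
(\la^2+\mu^2+\kappa)\,\ell^2\,\big(1+|\cos(\pi\theta/\ell)|\big)\leq2\pi^2,
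\\
\label{eq:cond2}
|\mu|\leq c_0\,\sqrt{\la^2+\kappa}.
\end{gather}
\item[(ii)] If $\la^2+\kappa\leq0$, then $\Sg$ is stable if and only if $\mu^2+4(\la^2+\kappa)\leq0$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\om\leq0$, then $\Sg$ is stable by Theorem~\ref{th:2ndvar}~(i). This agrees with (ii), since $\mu^2+4(\la^2+\kappa)=4\om-3\mu^2\leq0$. Assume that $\om>0$. By Theorem~\ref{th:2ndvar}, the surface is stable if $\Q\geq0$ on all mean zero functions, and unstable if $\Q<0$ on some mean zero test function. We only need to consider functions with $\Q(f)<\infty$.

By \eqref{eq:y} we can use $y$ as a coordinate on each component $I$ of $\{v\neq0\}\subset\rr$, and
\begin{equation}
\label{eq:dy}
\int_I\frac{h^2}{|v|}\,f_s^2\,ds=2\om\int_{y(I)}f_y^2\,dy.
\end{equation}
If $I$ is bounded, then $y(I)=(-1,1)$.

Let us prove (i). Denote by $f^\flat$ the function that equals $f$ on $\Sg_0$ and is affine in $y$ on each characteristic curve, and put $g:=f-f^\flat$. For a singular point $(\eps,s_k)$ write $f^+(\eps,s_k):=f(\eps,s_{k+1})$. The functions $f^\flat$ and $g$ are orthogonal for the form \eqref{eq:dy}, whose value on $f^\flat$ is $\om(f^+-f)^2$. Since $\int_{\Sg_0}(f^+)^2\,d\eps=\int_{\Sg_0}f^2\,d\eps$, we arrive at
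\begin{equation}
\label{eq:reduced}
\Q(f)=\int_\Sg\frac{h^2}{|v|}\,g_s^2\,d\eps\,ds+\int_{\Sg_0}\big(f_\eps^2-\om\,(f+f^+)^2\big)\,d\eps.
\end{equation}
If the values on $\Sg_0$ are smooth with compact support, then $f^\flat$ is a test function, because $y'=0$ on $\Sg_0$. We distinguish three cases.

\emph{Case 1: $\Sg$ is not compact.} There is a linear surjection $L:\rr^2\to\rr^m$, with $m\in\{1,2\}$, whose kernel is the span of $G$. It induces a proper map on $\Sg$. For a nonzero $\chi\in C_0^\infty(\rr^m)$ and $R$ large, take $f=f^\flat$ with $f=\chi(L/R)$ on $\Sg_0$. Both $f_\eps$ and $f^+-f$ are $O(1/R)$. The part of $\Sg_0$ where $L/R$ lies in a given ball has length comparable to $R^m$. So \eqref{eq:reduced} gives $\Q(f)\leq C_1R^{m-2}-C_2R^m<0$, with positive constants $C_1,C_2$. Two such functions with disjoint supports have a nontrivial linear combination of mean zero. Hence $\Sg$ is unstable.

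\emph{Case 2: $\Sg$ is a torus with $n\geq2$ in \eqref{eq:lattice}.} Take $f=f^\flat$ equal to $1$ on the curve $s=0$, to $-1$ on the curve $s=P$, and to $0$ on the other singular curves. It has mean zero, since $h$ and $y$ are $P$-periodic, and $\Q(f)=-4\om\ell<0$. Hence $\Sg$ is unstable.

\emph{Case 3: $\Sg$ is a torus with $n=1$.} Expand $f$ in Fourier series in $\eps$, with frequencies $\xi\in(2\pi/\ell)\zz$. The form $\Q$ splits accordingly, and the mean zero condition only involves $\xi=0$.

Let $\xi\neq0$. By \eqref{eq:reduced} the least value for given data on $\Sg_0$ occurs when $g=0$. Let $a_0$ and $a_1$ be the coefficients of $e^{i\xi\eps}$ in $f(\cdot,0)$ and $f(\cdot,s_1)$. As $f(\eps,P)=f(\eps-\theta,0)$, this frequency contributes $\ell$ times
\[
\xi^2\big(|a_0|^2+|a_1|^2\big)-\om\,|a_0+a_1|^2-\om\,|a_1+e^{-i\xi\theta}a_0|^2.
\]
The least eigenvalue of this Hermitian form is $\xi^2-2\om\,(1+|\cos(\xi\theta/2)|)$. For $|\xi|=2\pi/\ell$ it is nonnegative exactly when \eqref{eq:cond1} holds. In that case $(2\pi/\ell)^2\geq2\om$, so all higher frequencies satisfy $\xi^2\geq8\om$ and give positive forms. If \eqref{eq:cond1} fails, then an eigenvector provides a mean zero test function with $\Q<0$.

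It remains to treat $\xi=0$, that is, $P$-periodic functions of $s$. Here $f=a+by+g$ with $a,b\in\rr$, and
\[
\frac{\Q(f)}{\ell}=\int_0^P\frac{h^2}{|v|}\,g'^2\,ds-8\om a^2.
\]
For $k=0,1$ put $I_k:=\int_{s_k}^{s_{k+1}}h\,ds$. On $(s_k,s_{k+1})$ let $\Lambda$ be the primitive of $h$ that vanishes at the midpoint. It is odd about the midpoint, with limits $\pm I_k/2$ at the ends. Since $hy=v'/2$ has integral zero, the mean zero condition reads $a\,(I_0+I_1)=\int_0^P\Lambda g'\,ds$. The Cauchy-Schwarz inequality gives
\[
\int_0^P\frac{h^2}{|v|}\,g'^2\,ds\geq\frac{a^2(I_0+I_1)^2}{\mathcal{D}},\qquad\mathcal{D}:=\int_0^P\frac{\Lambda^2|v|}{h^2}\,ds.
\]
Equality holds when $g'$ is a suitable multiple of $\Lambda|v|/h^2$. This function has integral zero on each interval and vanishes at the ends, so equality is attained by a test function. Therefore $\Q\geq0$ on the mean zero functions of $s$ if and only if $(I_0+I_1)^2\geq8\om\mathcal{D}$.

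We compute $\mathcal{D}$ by using \eqref{eq:y} and integrating by parts twice on each interval:
\[
2\om\mathcal{D}=-\int_0^P\sgn(v)\,\Lambda^2y'\,ds=\frac{I_0^2+I_1^2}{2}+\int_0^P\sgn(v)\,\Lambda v'\,ds=\frac{I_0^2+I_1^2}{2}-\int_0^Ph|v|\,ds.
\]
On the other hand, \eqref{eq:trig} yields
\[
I_1-I_0=\frac{2\,(\beta+\sin\beta\cos\beta)}{\sg\cos^2\beta},\qquad\int_0^Ph|v|\,ds=\frac{(2+\sin^2\beta)\cos\beta+3\beta\sin\beta}{\sg^2\cos^3\beta}.
\]
Consequently
\[
(I_0+I_1)^2-8\om\mathcal{D}=4\int_0^Ph|v|\,ds-(I_1-I_0)^2=\frac{4\,(2\cos^2\beta+\beta\sin\beta\cos\beta-\beta^2)}{\sg^2\cos^4\beta}.
\]
This is nonnegative exactly when $\beta\leq\beta_0$, which is \eqref{eq:cond2}. The proof of (i) is complete.

Finally we prove (ii) for $\om>0$. We are in the situation of Lemma~\ref{lem:v}~(iv), with $\om=\mu^2-\eta^2$, and we must show that stability is equivalent to $\mu\leq2\eta$. Write $f_k:=f(\cdot,s_k)$ for $k=0,1$. By \eqref{eq:dy}, the infimum of $\int h^2f_s^2/|v|\,ds$ over the half-line ending at $s_k$, among compactly supported functions with boundary value $f_k$, is
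\[
\frac{2\om}{1-\eta/\mu}\,f_k^2=2\mu(\mu+\eta)\,f_k^2.
\]
Since $2\mu(\mu+\eta)-4\om=2(\mu+\eta)(2\eta-\mu)$, we get $\Q\geq0$ when $\mu\leq2\eta$.

Suppose that $\mu>2\eta$. The same computation provides $g\in C_0^\infty(\rr)$ with $g=1$ on $[0,s_1]$ and $\int h^2g'^2/|v|\,ds<8\om$. Take a nonzero $\chi\geq0$ in $C_0^\infty(0,1)$. For $R$ large subtract from $g$ the multiple $\alpha_R\,\chi(s-R)$ that makes $\int hg\,ds=0$. On $[R,R+1]$ both $h$ and $|v|$ are comparable to $|v(R)|$. Hence $\alpha_R=O(1/|v(R)|)$, and $\int h^2g'^2/|v|\,ds$ increases by $O(1/|v(R)|)$. For large $R$ it is still less than $8\om$. The test function $f:=\zeta(\eps)\,g(s)$ has mean zero, and
\[
\Q(f)=2\int\zeta'^2\,d\eps-\Big(8\om-\int\frac{h^2}{|v|}\,g'^2\,ds\Big)\int\zeta^2\,d\eps.
\]
This is negative for $\zeta\equiv1$ if $\Ga$ is a circle, and for a slowly varying cut-off function $\zeta$ otherwise. So $\Sg$ is unstable.
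\end{proof}

For embedded surfaces with $\la^2+\kappa>0$ the criterion involves only $\la$, $\kappa$ and $\ell$.

\begin{theorem}
\label{th:embedded}
Let $\cla$ be embedded, with $\la^2+\kappa>0$. Put $\sg=\sqrt{\la^2+\kappa}$ and let $d$ be as in \eqref{eq:d}. The equation $\xi=\sg\cos(\xi d)$ has a unique solution $\xi_0\in(0,\sg)$. The surface is stable if and only if $\Ga$ is a circle whose length satisfies
\[
\ell\leq\ell_0:=\pi/\xi_0\qquad\text{and}\qquad\kappa\,\ell^2\leq\pi^2.
\]
\end{theorem}

\begin{proof}
If $\Ga$ is not a circle, then the surface is not compact, hence unstable. Otherwise, Proposition~\ref{prop:embedded} shows that it is a torus with two singular curves, $\mu=0$ and $\theta=\pm2d$. So \eqref{eq:cond2} holds and, with $\xi:=\pi/\ell$, condition \eqref{eq:cond1} becomes
\begin{equation}
\label{eq:emb}
\xi\geq\sg\,|\cos(\xi d)|\qquad\text{and}\qquad\xi\geq\sg\,|\sin(\xi d)|.
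\end{equation}
Both inequalities hold for $\xi\geq\sg$. From $d=\int_0^\infty(z^2+2|\la|z+\sg^2)^{-1}dz$ we see that $\sg d\leq\pi/2$, and that $\sg d\leq1$ if $\kappa\leq0$. Thus $\xi-\sg\cos(\xi d)$ is increasing on $[0,\sg]$ and changes sign. This gives $\xi_0$, and the first inequality in \eqref{eq:emb} means $\xi\geq\xi_0$. The second one always holds if $\kappa\leq0$. If $\kappa>0$, then $\sin(\xi d)/\xi$ decreases on $(0,\sg]$ and equals $1/\sg$ at $\xi=\sqrt{\kappa}$, because $\cot(\sqrt{\kappa}\,d)=|\la|/\sqrt{\kappa}$. So the second inequality means $\xi^2\geq\kappa$.
\end{proof}

\begin{example}[A Plateau-Rayleigh threshold]
Let $\Ga$ be a horizontal line through the origin of $\hh$, and $\la\neq0$. Then $\cla$ is an embedded cylinder~\cite[Ex.~6.6]{rr}, invariant under the left translations along $\Ga$. In the quotient of $\hh$ by such a translation of length $\ell$ it gives an embedded torus. Here $\sg d=1$. So the torus is stable if and only if $|\la|\,\ell\leq\pi/x_0\approx4.25$, where $x_0=\cos x_0$.
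\end{example}

\begin{example}[The tori $\mathcal{T}_\la$]
\label{ex:rp3}
Let $\Ga$ be a horizontal great circle of $\sph$. Then $\cla$ is an embedded torus~\cite[Ex.~5.7]{hr1}, on which the antipodal map acts by $\eps\mapsto\eps+\pi$. Its quotient is an embedded torus $\mathcal{T}_\la\subset\rp$ with $\ell=\pi$. Since $\sg\sin d=1$ and $\sg\cos d=|\la|$, condition \eqref{eq:emb} shows that \emph{$\mathcal{T}_\la$ is stable if and only if $|\la|\leq1$}.

If we multiply horizontal lengths by $\sqrt2$, then $\mathcal{T}_1$ becomes a stable embedded torus with $\la^2+\kappa=1$ and $\ell=\sqrt2\,\pi$. Hence the hypothesis $\ell>\sqrt2\,\pi$ of \cite[Thm.~5.1]{hr4} cannot be relaxed even to $\ell\geq\sqrt2\,\pi$.
\end{example}

For embedded surfaces, the first two statements below are \cite[Cor.~5.4, Cor.~5.5]{hr4}.

\begin{corollary}
\label{cor:class}
Let $\Sg$ be a complete, connected, oriented and stable $C^2$ surface immersed in $M$.
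\begin{itemize}
\item[(i)] If $M=\sph$, then $\Sg$ is a Pansu sphere.
\item[(ii)] If $M=\hh$, then $\Sg$ is a Euclidean plane, a Pansu sphere, or congruent to the paraboloid $t=xy$.
\item[(iii)] If $M=\rp$, then $\Sg$ is a Pansu sphere or congruent to a torus $\mathcal{T}_\la$ with $|\la|\leq1$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:known} we may assume that $\Sg=\cla$. Closed CC-geodesics of $\sph$ have length at least $2\pi$ by \cite[Prop.~2.5]{hr2}, which is incompatible with \eqref{eq:cond1}. This proves (i). In $\hh$ there are no closed CC-geodesics, so Theorem~\ref{th:main} forces $\la=\mu=0$. Then $\Sg$ is congruent to $t=xy$, see \cite[Sect.~6]{rr}.

In $\rp$, Theorem~\ref{th:main} shows that $\Sg$ is a torus with two singular curves and $(1+\mu^2)\,\ell^2\leq2\pi^2$. The Hopf map sends $\Ga$, preserving speed, to a circle of geodesic curvature $2\mu$ in the $2$-sphere of curvature $4$. This circle has length $\pi/\sqrt{1+\mu^2}$. Hence $\ell=k\pi/\sqrt{1+\mu^2}$ with $k\in\mathbb{N}$, and necessarily $k=1$. The lift of $\Ga$ to $\sph$ has period $2\ell$, so that $\ell\geq\pi$. We conclude that $\mu=0$ and $\ell=\pi$. By Proposition~\ref{prop:embedded}~(i), the points $\Ga(0)=\Phi(\theta,P)$ and $\Ga(\theta-\theta_0)$ have the same image in $\rp$. Thus $\theta\equiv\theta_0$ modulo $\pi$, and $\Sg$ is congruent to $\mathcal{T}_\la$. Example~\ref{ex:rp3} gives $|\la|\leq1$.
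\end{proof}

\section{The isoperimetric problem in projective and lens spaces}
\label{sec:isop}

An \emph{isoperimetric region} is a set that minimizes the sub-Riemannian perimeter among sets of the same volume. In a compact space form such regions exist for every volume. If one of them has $C^2$ boundary, then its perimeter is the area of the boundary, which is stable and has constant mean curvature, see \cite[Sect.~6]{hr4}.

By \cite[Cor.~6.2]{hr4}, a $C^2$ isoperimetric boundary in $\rp$ is connected, and it is a Pansu sphere or some torus $\cla$ with $\ell\leq\sqrt2\,\pi$. Corollary~\ref{cor:class} identifies the possible tori.

\begin{corollary}
The boundary of a $C^2$ isoperimetric region in $\rp$ is a Pansu sphere or is congruent to $\mathcal{T}_\la$ with $|\la|\leq1$.
\end{corollary}

The lens space $L(p,1)$ is the quotient of $\sph$ by the vertical translation $\phi_{2\pi/p}$. It is a homogeneous space form with $\kappa=1$ and volume $2\pi^2/p$. For odd $p$ it has no stable embedded tori, and this forces a loss of regularity.

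\begin{corollary}
\label{cor:lens}
Let $p\geq3$ be odd. Every complete, connected, oriented, embedded and stable $C^2$ surface in $L(p,1)$ is a Pansu sphere. No isoperimetric region of volume $\pi^2/p$ in $L(p,1)$ has $C^2$ boundary.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:known}, for the first claim we only have to discard the surfaces $\cla$. If such a surface is embedded, then $\mu=0$ by Proposition~\ref{prop:embedded}, so that $\Ga$ is the projection of a horizontal great circle. Two distinct points of this circle lie on the same orbit of $T$ only if they are antipodal. As $p$ is odd we get $\ell=2\pi$, and the surface is unstable by Theorem~\ref{th:embedded}.

Suppose that $\Om$ is an isoperimetric region of volume $\pi^2/p$ with $C^2$ boundary. By the first claim, the preimage of $\ptl\Om$ in $\sph$ consists of $kp$ disjoint Pansu spheres, for some $k\geq 1$. They are all congruent to the sphere $\mathcal{S}_\la$ of some mean curvature $\la\geq0$. Since $\mathcal{S}_0$ is a great sphere and two great spheres always meet, we have $\la>0$. Put $c:=\la/\sqrt{1+\la^2}$. The area of $\mathcal{S}_\la$ and the volume of the smaller ball that it bounds are
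\[
A_\la=\pi^2(1-c^2)^{3/2},\qquad V_\la=\frac{\pi^2}{2}\,(1-c)^2(2+c)<\pi^2.
\]
The first formula is in \cite[Ex.~6.3]{hr4}. The second follows by integrating the first variation identity $dA_\la=2\la\,dV_\la$ from $V_0=\pi^2$.

Two of these balls can neither be nested nor cover $\sph$, so they are disjoint. Thus $\Om$ or its complement is a union of $k$ such balls, and $kV_\la=\pi^2/p$. In particular $(1-c)^2(2+c)\leq2/3$. The left side is decreasing in $c$ and exceeds $0.67$ at $c=0.48$, so that $c>0.48$. Then $2c^3+6c^2+3c>3$. This is equivalent to $(1+c)^3>(1-c)(2+c)^2$, that is, to $A_\la>2V_\la$. Hence $\Om$ has perimeter $kA_\la>2\pi^2/p$.

On the other hand, the projection of $\{|z_1|<|z_2|\}\subset\sph$ has volume $\pi^2/p$. Its boundary is tangent to $T$, so its perimeter equals the Riemannian area $2\pi^2/p$. This contradicts the minimality of $\Om$.
\end{proof}

\end{document}
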